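\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\def\bZ{\mathbb Z}
\def\bR{\mathbb R}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\llb{\llbracket}
\def\rrb{\rrbracket}
\def\one{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Lag Selection for Arbitrary Sparse Markov Chains:\\ Sample Complexity without Mixing and a Computational Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A Markov chain whose order is comparable to the sample size can be learned only if it has additional structure. Ost and Takahashi showed that having few relevant lags is enough when the chain is a weakly dependent mixture of single-lag transitions. We treat arbitrary chains. Suppose that the order is $d$, that $s$ lags are relevant, each with oscillation at least $\delta$, and that all transition probabilities are at least $p$. We prove that the trajectory length needed to recover the lags is $d+p^{-s}\delta^{-2}s\log d$, up to factors polynomial in $s$ and $1/p$. No mixing or stationarity is assumed, and the estimator knows none of $s$, $p$ and $\delta$. When $d$ is proportional to the sample size $n$, there is a sharp threshold at $s=\log n/\log(1/p)$. The same method estimates chains of infinite order almost as well as an oracle that knows the best lags. It runs in time $n^{O(\log n)}$, and we show that time $n^{o(\log n)}$ is impossible if learning sparse parities with noise is hard. The upper bounds rest on (1) a new small-ball inequality for the difference of two sparse functions and (2) a lower bound on pattern counts that requires no mixing.
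\end{abstract}

\section{Introduction}

Rainfall records, spike trains and texts are discrete time series in which the next symbol may depend on events far in the past. Markov chains of high order describe such dependence, but they meet a basic obstacle. If the transition probabilities are at least $p$, a past of length $d$ may have probability as small as $p^d$. A sample of size $n$ is then guaranteed to show every past only when $d<\log n/\log(1/p)$. Variable length Markov chains \citep{BW99} reduce the number of parameters, but their contexts are contiguous and face the same limit.

\citet{OT23} went beyond this limit for the \emph{mixture transition distribution} (MTD) models of \citet{R85}, whose transition probabilities are convex combinations of single-lag transitions. They proved that a small set of relevant lags can be found efficiently even when $d$ is proportional to $n$; see \citet{GIOT25} for an implementation. Their result uses the additive form of the model and the Dobrushin condition that the oscillations sum to less than one. \citet{P19} obtained guarantees for generalized linear autoregressions, also under a contraction condition. Interactions between lags, such as a dependence on whether two past symbols agree, lie outside both classes. Chains with an arbitrary dependence on a few lags are used in practice \citep{SD16}. This raises the general question: \emph{is sparsity alone enough to overcome the logarithmic limit, and at what statistical and computational price?}

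There are two difficulties. The first is that sparsity gives no control on mixing. Three parents already suffice for a noisy majority automaton on a lattice to be non-ergodic \citep{T80}, so we cannot count on empirical frequencies being close to stationary probabilities. The second is that wrong lags may carry noisy copies of the right ones. The natural way to compare two candidate sets of size $s$ is to condition on their union, as \citet{BMS13} do for random fields. This involves pasts of probability $p^{2s}$ and would halve the number of lags that can be handled.

In this work we overcome both difficulties. Our results are the following.
\begin{enumerate}[(i)]
\item The relevant lags of \emph{every} chain with transition probabilities at least $p$ can be recovered at the cost $p^{-s}$, from any initial condition (Theorem \ref{thm:selection}). This cost is necessary (Theorem \ref{thm:lower}).
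\item For $d=\beta n$ with $\beta<1/2$, and $s=c\log n/\log(1/p)$, consistent lag selection is possible if and only if $c<1$ (Corollary \ref{cor:threshold}). Thus the classical limit on the \emph{order} becomes a limit on the \emph{number of lags}, with the same constant, wherever the lags are.
\item For chains of infinite order, the same procedure satisfies an oracle inequality in the uniform norm (Theorem \ref{thm:oracle}). It attains minimax rates up to a factor $\log\log n$ (Corollary \ref{cor:rate}).
\item With logarithmically many lags, the running time $n^{O(\log n)}$ of the procedure cannot be reduced to $n^{o(\log n)}$, under the usual conjecture on noisy sparse parities (Theorem \ref{thm:hard}). Some restriction on the transition probabilities, such as the MTD form, is therefore needed for fast computation. It is not needed for consistency.
\end{enumerate}

The main new tool is Proposition \ref{prop:smallball}. It says that if two functions of $s$ lags each differ somewhere, then they differ by a comparable amount on an event of probability of order $p^s$, although their difference depends on up to $2s$ lags.

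Besides the papers above, the closest earlier work is that of \citet{LT11}. They prove a uniform-norm oracle inequality for neighborhood selection from independent copies of a random field, under a condition on the bias which they verify for Ising models. For a single trajectory, \citet{O15} obtains adaptive bounds over contiguous contexts. Our test step follows the Scheff\'e tournaments of \citet{DL01}. Reductions from noisy parities are known for Markov random fields with independent samples \citep{KM17}. The additional problem in our reduction is that the windows of one trajectory overlap.

Section \ref{sec:notation} fixes the notation and our only assumption. Section \ref{sec:SLS} presents the structural result, the estimator, the lower bounds and the computational barrier. The proofs are in Appendix \ref{app:proofs}, and the martingale inequalities they use are in Appendix \ref{app:mart}.

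\section{Notation, model definition and preliminary remarks}\label{sec:notation}

\subsection{General notation}

We write $\llb a,b\rrb=\bZ\cap[a,b]$ and $t+S=\{t+j:j\in S\}$. The alphabet $A$ is finite, with $|A|\ge2$. The restriction of a string $x$ to a set $S$ is $x_S$, and $x_{a:b}=x_{\llb a,b\rrb}$. For laws on $A$, we set $d_{TV}(\mu,\nu)=\max_{B\subseteq A}|\mu(B)-\nu(B)|$. Logarithms are natural unless a base is shown, and $(y)_+=\max(y,0)$.

\subsection{Markov models}

A \emph{kernel} $q$ assigns, measurably, a law $q(\cdot|x)$ on $A$ to each past $x=(x_j)_{j\le-1}$. The distance between two kernels is
\[
\|q-q'\|=\sup_x d_{TV}\big(q(\cdot|x),q'(\cdot|x)\big).
\]
Let $(X_t)_{t\in\bZ}$ be an $A$-valued process and $\cF_t=\sigma(X_u:u\le t)$. We call it a \emph{chain with kernel $q$} if
\[
\bP(X_t=a\mid\cF_{t-1})=q\big(a\mid (X_{t+j})_{j\le-1}\big)=:q_t(a)\qquad\text{for all }t\ge1,\ a\in A.
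\]
The law of $(X_t)_{t\le0}$ is arbitrary. In particular, the chain may or may not be stationary.

For a set of lags $S$, the \emph{bias} of $S$ is
\[
b(S)=\sup\big\{d_{TV}(q(\cdot|x),q(\cdot|y)):x_S=y_S\big\}.
\]
The \emph{oscillation} $\delta_j$ of the lag $j$ is the bias of the set of all lags other than $j$. The chain is \emph{Markov of order $d$} if $b(\llb-d,-1\rrb)=0$. In that case
\[
\Lambda=\{j:\delta_j>0\},\qquad \delta_{min}=\min_{j\in\Lambda}\delta_j
\]
are its set of \emph{relevant lags} and its minimal oscillation. Changing the irrelevant coordinates one at a time shows that $b(\Lambda)=0$.

\subsection{Empirical transition probabilities}

We observe $X_{1:n}$ and search for lags in $\llb-d,-1\rrb$. Like \citet{OT23}, we split the sample. Put
\[
m=\lfloor n/2\rfloor,\qquad N=m-d,\qquad I_1=\llb d+1,m\rrb,\qquad I_2=\llb m+d+1,2m\rrb,
\]
and suppose that $N\ge1$. Both intervals have $N$ elements. For $S\subseteq\llb-d,-1\rrb$ and $x_S\in A^S$, let
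\[
\bar N(x_S)=\sum_{t\in I_1}\one\{X_{t+S}=x_S\},\qquad
\hat q_S(a|x_S)=\frac{1}{\bar N(x_S)}\sum_{t\in I_1}\one\{X_{t+S}=x_S,\,X_t=a\}.
\]
If $\bar N(x_S)=0$, we let $\hat q_S(\cdot|x_S)$ be uniform. We regard $\hat q_S$ as a kernel that reads only the lags in $S$.

\subsection{Assumption}

\begin{assumption}[Non-nullness]\label{ass}
There is $p>0$ such that $q(a|x)\ge p$ for every symbol $a$ and every past $x$.
\end{assumption}

Necessarily $p\le1/|A|\le1/2$. For Markov chains, this is the full support assumption of \citet{OT23}. We use none of their other assumptions.

\section{Statistical lag selection}\label{sec:SLS}

\subsection{A structural result}

Let $U\subset\bZ$ be finite. We write $x_{<u}$ for the restriction of $x\in A^U$ to the sites earlier than $u$. Let $\cM_p(U)$ be the set of laws $\mu$ on $A^U$ such that
\[
\mu(x_u\mid x_{<u})\ge p\qquad\text{for all }x\in A^U,\ u\in U.
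\]
These are the sources of \citet{SV86}. For integers $h\ge0$, set
\[
\kappa_h=7+9\log(h+1).
\]

\begin{proposition}[Small-ball inequality]\label{prop:smallball}
Let $S,S'\subset\bZ$ be finite, and put $U=S\cup S'$, $k=\max(|S|,|S'|)$ and $h=\min(|S|,|S'|)$. Let $f(x)=\phi(x_S)-\psi(x_{S'})$, where $\phi$ and $\psi$ are arbitrary real functions. Then, for every $\mu\in\cM_p(U)$,
\[
\mu\Big(|f|\ge\frac{\|f\|_\infty}{\kappa_h}\Big)\ge\frac{p^k}{13}.
\]
\end{proposition}

The proof is in Appendix \ref{app:smallball}.

\begin{remark}
\begin{enumerate}[(a)]
\item The trivial bound is $p^{|U|}$, which can be $p^{2k}$. The order $p^k$ is optimal, as one sees by taking $\psi=0$ and $\phi$ the indicator of one string.
\item The hypothesis is one-sided. A symbol may be almost determined by later ones, so we cannot resample a coordinate while keeping all the others fixed.
\item Anti-concentration bounds for polynomials under dependent laws appear in \citet{KM17} and \citet{GMM25}. Here the level is compared with the supremum of $f$, and only a factor of order $\log h$ is lost. A loss exponential in $h$ would change the exponent in all our results.
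\end{enumerate}
\end{remark}

\subsection{Fit and Test estimator}

The \emph{Fit and Test} (\texttt{FT}) estimator has three parameters: a confidence level $\alpha\in(0,1)$, a maximal size $K\le d$, and a number $\pi\in(0,1/2]$. Let $\cS_K=\{S\subseteq\llb-d,-1\rrb:|S|\le K\}$ and
\[
J=\lceil\log_2n\rceil+1,\qquad L_k=2k\log(2d|A|)+|A|+\log(4J/\alpha).
\]

\paragraph{Fit step.} Compute $\hat q_S$ for every $S\in\cS_K$. For $0\le k\le K$, compute the radius
\[
r_k=\sqrt{L_k/\hat N_k}\in(0,\infty],\qquad\text{where}\quad
\hat N_k=\min\Big\{\frac{N\pi^k}{4},\ \min_{|S|=k}\ \min_{x_S\in A^S}\bar N(x_S)\Big\}.
\]

\paragraph{Test step.} Consider each pair $S,S'\in\cS_K$ with $D:=\|\hat q_S-\hat q_{S'}\|>0$, and let $U,k,h$ be as in Proposition \ref{prop:smallball}. By a fixed rule, symmetric in $S$ and $S'$, choose $B\subseteq A$ such that
\[
f=\hat q_S(B|\cdot)-\hat q_{S'}(B|\cdot)\quad\text{satisfies}\quad\|f\|_\infty=D.
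\]
Mark the times of the second half at which the two fits clearly disagree:
\[
w_t=\operatorname{sign}\big(f(X_{t+U})\big)\,\one\{|f(X_{t+U})|\ge D/\kappa_h\},\qquad W=\sum_{t\in I_2}|w_t|.
\]
If $W>0$, set
\[
\rho(S,S')=\bigg(\frac1W\Big|\sum_{t\in I_2}w_t\big(\hat q_S(B|X_{t+S})-\one\{X_t\in B\}\big)\Big|-\sqrt{\frac{L_k}{W}}\bigg)_+.
\]
If $D=0$ or $W=0$, set $\rho(S,S')=0$. Finally, let $\rho(S)=\max_{S'\in\cS_K}\rho(S,S')$ and output
\[
\hat\Lambda\in\arg\min_{S\in\cS_K}\big\{\rho(S)+3r_{|S|}\big\}.
\]

Thus $\rho(S)$ measures the largest significant error of $\hat q_S$ exposed by a competitor. Our bounds are expressed through
\[
\varepsilon_k=2\sqrt{\frac{L_k}{Np^k}}.
\]

\begin{theorem}\label{thm:selection}
Let $X_{1:n}$ be a sample from a Markov chain of order $d$ that satisfies Assumption \ref{ass} and has $s\ge1$ relevant lags. Run the \texttt{FT} estimator with $K\ge s$ and $\pi\in[p,1/2]$. If
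\begin{equation}\label{eq:sample}
N\ \ge\ 3200\,\frac{L_s}{p^s}\Big(s+\frac{\kappa_s^2}{\delta_{min}^2}\Big),
\end{equation}
then, with probability at least $1-\alpha$,
\[
\hat\Lambda=\Lambda\qquad\text{and}\qquad\|\hat q_{\hat\Lambda}-q\|\le\varepsilon_s.
\]
\end{theorem}

The proof is in Appendix \ref{app:selection}.

\begin{remark}
\begin{enumerate}[(a)]
\item Condition \eqref{eq:sample} forces $s\le\log_2n$. Hence the choice $\pi=1/2$ and $K=\min(d,\lceil\log_2n\rceil)$ is always valid, and it requires no knowledge of $s$, $p$ or $\delta_{min}$.
\item Neither the sum of the oscillations nor any mixing time enters the result.
\item For a fixed alphabet, the estimator takes $(2d|A|)^{2K}n^{O(1)}$ operations. This is polynomial for bounded $K$, and $n^{O(\log n)}$ for the choice in (a).
\end{enumerate}
\end{remark}

\subsection{Post-selection transition probabilities estimation}

We now drop sparsity, and also the Markov property.

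\begin{theorem}\label{thm:oracle}
Let $X_{1:n}$ be a sample from any chain that satisfies Assumption \ref{ass}. Run the \texttt{FT} estimator with $\pi=p$ and any $K\le d$ such that $Np^K\ge104KL_K$. With probability at least $1-\alpha$,
\[
\|\hat q_{\hat\Lambda}-q\|\le14\min_{S\in\cS_K}\kappa_{|S|}\big(b(S)+\varepsilon_{|S|}\big).
\]
\end{theorem}

The proof is in Appendix \ref{app:oracle}. The factor $\kappa_{|S|}$ is $O(\log\log n)$. Unlike Theorem \ref{thm:selection}, this result uses the value of $p$. It covers kernels that admit several stationary laws, such as those of \citet{BK93}.

\subsection{Minimax rates}

Consider the stationary Markov chains of order $d$ on $A$ that satisfy Assumption \ref{ass} with constant $p$, have exactly $s$ relevant lags, and have $\delta_{min}\ge\delta$. Define
\[
R_n=\inf_{\tilde\Lambda}\ \sup\ \bP(\tilde\Lambda\ne\Lambda),
\]
where the supremum is over these chains and the infimum is over all estimators based on $X_{1:n}$.

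\begin{theorem}\label{thm:lower}
Let $1\le s<d$ and $0<\delta\le1/4$.
\begin{enumerate}
\item If $\delta\le1-|A|p$, then
\[
R_n\ge1-\frac{4np^{s-1}\delta^2+\log2}{\log\binom ds}.
\]
\item If $|A|\ge3$ and $p\le1/(2|A|)$, then
\[
R_n\ge1-\frac{8np^{s}\delta^2+\log2}{\log\binom ds}.
\]
Moreover, $R_n\ge1/2$ whenever $n\le d-s$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:lower}.

\begin{remark}\label{rem:gap}
Fix $A$ and suppose that $d\ge4$, $s\le\sqrt d$ and $\log n\le d$. Then $L_s\asymp s\log d$ for $\alpha=1/4$. In the setting of Item 2,
\[
n\gtrsim d+\frac{s\log d}{p^s\delta^2}\quad\text{is necessary for }R_n\le\tfrac14,
\]
\[
n\gtrsim d+\frac{s\log d}{p^s\delta^2}\big(\log^2(s+1)+s\delta^2\big)\quad\text{is sufficient.}
\]
The two conditions agree up to a constant for bounded $s$. They agree up to $\log^2(s+1)$ whenever $\delta\le s^{-1/2}$, which always holds under the Dobrushin condition. In the setting of Item 1, which includes binary alphabets, there is a further factor $1/p$. We do not know whether the factors in $s$ can be removed.
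\end{remark}

In the two corollaries below, we fix $A$, $p<1/|A|$ and $\beta\in(0,1/2)$, and we take $d=\lfloor\beta n\rfloor$.

\begin{corollary}[Sharp threshold]\label{cor:threshold}
Fix $0<\delta\le\min(1/4,1-|A|p)$ and $c>0$, and let $s=\lfloor c\log n/\log(1/p)\rfloor$. If $c<1$, then $R_n\to0$, and the \texttt{FT} estimator is uniformly consistent. If $c\ge1$, then $R_n\to1$.
\end{corollary}

\begin{corollary}[Approximately sparse kernels]\label{cor:rate}
Fix $\gamma>0$. Consider the chains that satisfy Assumption \ref{ass} and $\min_{S\in\cS_k}b(S)\le e^{-\gamma k}$ for all $0\le k\le d$. Put
\[
v_n=\Big(\frac{\log^2n}{n}\Big)^{\gamma/(2\gamma+\log(1/p))}.
\]
There are constants $c,C>0$ such that the following holds for large $n$. For each of these chains, the \texttt{FT} estimator has error at most $Cv_n\log\log n$ with probability at least $1-1/n$, using parameters that do not depend on $\gamma$. Conversely, every estimator has error at least $cv_n$, with probability at least $1/2$, for one of these chains.
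\end{corollary}

Both corollaries are proved in Appendix \ref{app:cor}.

\subsection{The computational cost}

In the problem of \emph{learning $k$-sparse parities with noise} in dimension $M$, an unknown set $T\subseteq\llb1,M\rrb$ of size $k$ must be recovered from independent examples
\[
\Big(u,\ e\oplus\bigoplus_{i\in T}u_i\Big),\qquad u\text{ uniform on }\{0,1\}^M,\quad e\sim\text{Bernoulli}(1/3)\text{ independent of }u.
\]
For $k\le\log_2M$, the known algorithms take time $M^{\Omega(k)}$ \citep[see][]{V15}. It is commonly conjectured that time $M^{o(k)}$ is impossible.

\begin{theorem}\label{thm:hard}
Fix $c>0$, and let $|A|=3$ and $p=1/4$. Suppose that, for all large $n$, an algorithm runs in time $\tau(n)$ and outputs $\Lambda$ with probability at least $3/4$ for every stationary Markov chain of order $\lfloor n/4\rfloor$ that satisfies Assumption \ref{ass}, $|\Lambda|\le c\log n$ and $\delta_{min}\ge1/8$.

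Then there is an integer $C=C(c)$ such that, for all large $M$ and $1\le k\le\log_2M$, $k$-sparse parities with noise can be learned with probability at least $2/3$ in expected time $\tau(M^C)+M^{C+O(1)}$.
\end{theorem}

The proof is in Appendix \ref{app:hard}.

\begin{remark}
\begin{enumerate}[(a)]
\item Take $k=\lfloor\log_2M\rfloor$. Under the conjecture, no algorithm achieves $\tau(n)=n^{o(\log n)}$. For $c<1/\log4$, Theorem \ref{thm:selection} solves the same problem in time $n^{O(\log n)}$.
\item The Dobrushin condition does not remove the barrier. Replace each label in the reduction by a fair bit with probability $1-1/s$, where $s=|\Lambda|$. This divides all oscillations by $s$, so that they sum to at most $1/4$, while $\delta_{min}\ge1/(8s)$.
\end{enumerate}
\end{remark}

\appendix

\section{Proofs of Section \ref{sec:SLS}}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:smallball}}\label{app:smallball}

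Fix $z\in A^U$ with $|f(z)|=\|f\|_\infty$. We construct at most $\kappa_h$ random strings, on at least one of which $|f|$ is large. Each string will be generated from $\mu$ with at most $k$ coordinates overridden.

\paragraph{Step 1: a common source of randomness.}
Let $(F_u)_{u\in U}$ be independent random maps, where $F_u$ sends each prefix $x_{<u}$ to a symbol with law $\mu(\cdot|x_{<u})$. This is the response-function representation used in causal inference \citep{BP94}. We say that a string $\omega$ \emph{obeys} at $u$ if $\omega_u=F_u(\omega_{<u})$.

Let $\omega$ be a random string that obeys at every site outside a deterministic set $H$. It may depend on the maps in any way. For each $y\in A^U$, the event $\{\omega=y\}$ implies that $F_u(y_{<u})=y_u$ for all $u\notin H$. Therefore
\begin{equation}\label{eq:cost}
\bP(\omega=y)\le\prod_{u\notin H}\mu(y_u|y_{<u})\le p^{-|H|}\mu(y).
\end{equation}
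Let $C=S\cap S'$. Let $\omega^*$ be the string that equals $z$ on $C$ and obeys at all other sites.

\paragraph{Step 2: a deterministic schedule.}
Let $Y_1,Y_2$ be the sets $S\setminus S'$ and $S'\setminus S$, in either order, and set $Y_{i+2}=Y_i$. Let $t_1=\min Y_1$, with $\min\emptyset=\infty$. As long as $t_i<\infty$, define
\[
a_i=|\{u\in Y_i:u<t_i\}|,
\]
and list the sites of $Y_{i+1}$ later than $t_i$ in increasing order. Let $G_i$ consist of the first $\lfloor a_i/2\rfloor$ of them, or of all of them if there are fewer. Let $t_{i+1}$ be the next site in the list, or $\infty$ if there is none. The sequence $t_i$ increases strictly. Let $r$ be the first index with $t_r=\infty$.

Suppose that $i+2<r$. The sites of $Y_i$ before $t_{i+2}$ include those before $t_i$, the site $t_i$ itself, and the set $G_{i+1}$, which has its full size. Hence
\[
a_{i+2}\ge a_i+1+\lfloor a_{i+1}/2\rfloor,
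\qquad\text{and so}\qquad
a_{i+2}+1\ge(a_i+1)+\tfrac12(a_{i+1}+1).
\]
Since $(5/4)^2\le1+5/8$, induction gives, for $i<r$,
\begin{equation}\label{eq:growth}
a_i\ge\lfloor(i-1)/2\rfloor\qquad\text{and}\qquad(5/4)^{i-2}\le a_i+1\le|Y_i|.
\end{equation}
If $r\ge3$, one of $Y_{r-2}$ and $Y_{r-1}$ has at most $h$ elements, so $(5/4)^{r-4}\le h$. In all cases,
\begin{equation}\label{eq:length}
r\le4+\tfrac92\log(h+1).
\end{equation}

\paragraph{Step 3: a path from $z$ to $\omega^*$.}
Put $\omega^0=z$ and $\omega^r=\omega^*$. For $1\le i<r$, let $\omega^i$ be the string that
\begin{itemize}
\item equals $\omega^{i-1}$ on $C\cup Y_i$,
\item equals $\omega^*$ on $G_i$,
\item obeys at every site of $Y_{i+1}\setminus G_i$.
\end{itemize}
We claim that, for $1\le i\le r$,
\begin{equation}\label{eq:inv}
\omega^{i-1}=\omega^*\quad\text{on }C\cup\{u\in Y_i:u<t_i\}.
\end{equation}
This is clear for $i=1$. Suppose that it holds for some $i<r$. Then $\omega^i_u=\omega^*_u$ for \emph{all} $u<t_i$, by induction on $u$. Indeed, if $u\in C\cup Y_i$, the value is copied from $\omega^{i-1}$. If $u\in Y_{i+1}$, then $u\notin G_i$, so both strings obey at $u$, and their prefixes coincide. Every site of $Y_{i+1}$ before $t_{i+1}$ is either before $t_i$ or in $G_i$. This proves \eqref{eq:inv} for $i+1$.

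Since $\omega^i$ and $\omega^*$ coincide before $t_i$, the string $\omega^i$ also obeys at the $a_i$ sites of $Y_i$ before $t_i$. Thus it obeys outside the deterministic set
\begin{equation}\label{eq:size}
H_i=C\cup\{u\in Y_i:u\ge t_i\}\cup G_i,\qquad
|H_i|\le k-a_i+\lfloor a_i/2\rfloor=k-\lceil a_i/2\rceil.
\end{equation}

\paragraph{Step 4: telescoping.}
Let $\phi_i=\phi$ if $Y_i$ stands for $S\setminus S'$, and $\phi_i=\psi$ otherwise. Then $\phi_i$ depends only on the sites in $C\cup Y_i$. We have $\phi_i(\omega^{i-1})=\phi_i(\omega^i)$ for $1\le i\le r$. For $i<r$ this holds by construction, and for $i=r$ it follows from \eqref{eq:inv}. As $|\phi_i-\phi_{i+1}|=|f|$, we get
\[
|\phi_1(z)-\phi_r(\omega^*)|=\Big|\sum_{i=1}^{r-1}\big(\phi_i(\omega^i)-\phi_{i+1}(\omega^i)\big)\Big|\le\sum_{i=1}^{r-1}|f(\omega^i)|.
\]
Repeat Steps 2 and 3 with $Y_1$ and $Y_2$ exchanged, using the same maps. This gives strings $\tilde\omega^i$, $1\le i<\tilde r$, and the same endpoint $\omega^*$. One path starts from $\phi(z)$ and the other from $\psi(z)$. Each ends at $\phi(\omega^*)$ or $\psi(\omega^*)$. Therefore
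\[
\|f\|_\infty\le\sum_{i<r}|f(\omega^i)|+\sum_{i<\tilde r}|f(\tilde\omega^i)|+|f(\omega^*)|.
\]
By \eqref{eq:length}, the right-hand side has at most $\kappa_h$ terms. Hence at least one of these strings always lies in $E=\{|f|\ge\|f\|_\infty/\kappa_h\}$.

By \eqref{eq:cost}, \eqref{eq:size}, \eqref{eq:growth} and $p\le1/2$,
\[
\sum_{i<r}\bP(\omega^i\in E)\le p^{-k}\mu(E)\cdot2\sum_{a\ge0}2^{-\lceil a/2\rceil}=6p^{-k}\mu(E).
\]
The second path satisfies the same bound, and $\bP(\omega^*\in E)\le p^{-k}\mu(E)$. The union bound gives $1\le13p^{-k}\mu(E)$. \qed

\subsection{Proof of Theorem \ref{thm:selection}}\label{app:selection}

Call a size $k$ \emph{admissible} if $Np^k\ge104kL_k$. If $k$ is admissible, so is every smaller size. Theorems \ref{thm:selection} and \ref{thm:oracle} both follow from the next lemma.

\begin{lemma}\label{lem:good}
Under Assumption \ref{ass}, with probability at least $1-\alpha$, the following hold for all $S,S'\in\cS_K$.
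\begin{enumerate}[(i)]
\item $\rho(S)\le\|\hat q_S-q\|\le b(S)+r_{|S|}$.
\item If $k\le K$ is admissible, then $r_k\le\varepsilon_k$ when $\pi\ge p$, and $r_k=\varepsilon_k$ when $\pi=p$.
\item If $k=\max(|S|,|S'|)$ is admissible and $h=\min(|S|,|S'|)$, then
\[
\|\hat q_S-\hat q_{S'}\|\le\kappa_h\big(\rho(S)+\rho(S')+8\varepsilon_k\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi_t(B)=\one\{X_t\in B\}-q_t(B)$. For each $S$ of size $k$, each $x_S$ and each $B\subseteq A$, consider the inequalities
\begin{equation}\label{eq:first}
\bar N(x_S)\ge\frac{Np^k}{2}-kL_k,\qquad
\Big|\sum_{t\in I_1}\one\{X_{t+S}=x_S\}\xi_t(B)\Big|\le\sqrt{L_k\bar N(x_S)}.
\end{equation}
The first is trivial for $k=0$. For $k\ge1$, it fails with probability at most $e^{-L_k}$, by Lemma \ref{lem:count} with $t_0=0$, $E=\{x_S\}$ and $\theta=p^k$. The second fails with probability at most $2Je^{-L_k}$, by Lemma \ref{lem:selfnorm}.

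For each pair $S,S'$ with $D>0$, in the notation of the test step, consider
\begin{equation}\label{eq:second}
W\ge\frac{Np^k}{26}-2kL_k,\qquad\Big|\sum_{t\in I_2}w_t\xi_t(B)\Big|\le\sqrt{L_kW}.
\end{equation}
The objects $B$, $f$ and $E=\{|f|\ge D/\kappa_h\}$ are $\cF_m$-measurable, and $W$ counts the times $t\in I_2$ with $X_{t+U}\in E$. By Proposition \ref{prop:smallball}, Lemma \ref{lem:count} applies with $t_0=m$, $u=2k$ and $\theta=p^k/13$. So the first inequality fails with probability at most $e^{-L_k}$. The weights are predictable, so the second fails with probability at most $2Je^{-L_k}$.

For each $k$, there are at most $(d|A|)^k$ choices of $(S,x_S)$ and at most $(d+1)^{2k}\le(d|A|)^{2k}$ pairs $(S,S')$. The total probability of failure is at most
\[
\sum_{k\ge0}(d|A|)^{2k}e^{-L_k}\big(2+2J+2J2^{|A|}\big)\le3J2^{|A|}\cdot\frac{\alpha e^{-|A|}}{4J}\sum_{k\ge0}4^{-k}\le\alpha.
\]
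Assume from now on that \eqref{eq:first} and \eqref{eq:second} all hold.

(i) Suppose that $r_{|S|}<\infty$, so that all the counts $\bar N(x_S)$ are positive. Fix a past $x$ and a set $B$. At each time counted by $\bar N(x_S)$ we have $|q_t(B)-q(B|x)|\le b(S)$. With \eqref{eq:first}, this gives $|\hat q_S(B|x_S)-q(B|x)|\le b(S)+r_{|S|}$. For the other inequality, write
\[
\hat q_S(B|X_{t+S})-\one\{X_t\in B\}=\big(\hat q_S(B|X_{t+S})-q_t(B)\big)-\xi_t(B)
\]
in the definition of $\rho(S,S')$ and use \eqref{eq:second}.

(ii) For admissible $k$, \eqref{eq:first} gives $\bar N(x_S)\ge Np^k/4$ whenever $|S|=k$.

(iii) We may assume that $D>0$. By admissibility, $W\ge Np^k/52$, so $\sqrt{L_k/W}\le\sqrt{13}\,\varepsilon_k$. The ordered pair $(S',S)$ uses the same set $B$ and the weights $-w_t$. Therefore
\[
\frac{D}{\kappa_h}\le\frac1W\sum_{t\in I_2}w_tf(X_{t+U})\le\rho(S,S')+\rho(S',S)+2\sqrt{\frac{L_k}{W}}\le\rho(S)+\rho(S')+8\varepsilon_k.\qedhere
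\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
By \eqref{eq:sample}, the size $s$ is admissible and $\delta_{min}>28\kappa_s\varepsilon_s$. We work on the event of Lemma \ref{lem:good}. Since $b(\Lambda)=0$,
\[
\rho(\Lambda)\le\|\hat q_\Lambda-q\|\le r_s\le\varepsilon_s.
\]
The value of the criterion at $\Lambda$ is thus at most $4r_s$.

Adding a lag splits each count into $|A|\ge2$ parts, and $\pi\le1/2$. Hence $\hat N_{k+1}\le\hat N_k/2$, and $r_{k+1}\ge\sqrt2\,r_k$. A set with more than $s$ elements has criterion at least $3\sqrt2\,r_s>4r_s$. It follows that $|\hat\Lambda|\le s$ and $\rho(\hat\Lambda)\le4\varepsilon_s$. Item (iii), applied to $\hat\Lambda$ and $\Lambda$, now gives
\[
\|\hat q_{\hat\Lambda}-q\|\le\varepsilon_s+\kappa_s(4+1+8)\varepsilon_s\le14\kappa_s\varepsilon_s<\delta_{min}/2.
\]
If some $j\in\Lambda$ were not in $\hat\Lambda$, the kernel $\hat q_{\hat\Lambda}$ would not depend on $x_j$. We would then have $\delta_j\le2\|\hat q_{\hat\Lambda}-q\|<\delta_{min}$, a contradiction. So $\Lambda\subseteq\hat\Lambda$, and equality follows from $|\hat\Lambda|\le s$.
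\end{proof}

\subsection{Proof of Theorem \ref{thm:oracle}}\label{app:oracle}

All sizes up to $K$ are admissible. We work on the event of Lemma \ref{lem:good}, on which $r_k=\varepsilon_k$ for $k\le K$. Fix $S\in\cS_K$, and write $b=b(S)$ and $\varepsilon=\varepsilon_{|S|}$. Then
\[
\rho(S)\le\|\hat q_S-q\|\le b+\varepsilon,\qquad\rho(\hat\Lambda)+3\varepsilon_{|\hat\Lambda|}\le b+4\varepsilon.
\]
Let $k=\max(|S|,|\hat\Lambda|)$. Whichever set attains this maximum, $\rho(\hat\Lambda)+8\varepsilon_k\le3b+12\varepsilon$. By Item (iii),
\[
\|\hat q_{\hat\Lambda}-q\|\le b+\varepsilon+\kappa_{|S|}(4b+13\varepsilon)\le14\kappa_{|S|}(b+\varepsilon).
\]
\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Fix a symbol $*\in A$. Let $Q$ and $Q'$ be laws on $A$ with all masses at least $p$, $Q(*)=p$ and $d_{TV}(Q,Q')=\delta$. For each $\Lambda\subseteq\llb-d,-1\rrb$ of size $s$, define
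\[
q^\Lambda(\cdot|x)=\begin{cases}Q'&\text{if }x_j=*\text{ for all }j\in\Lambda,\\ Q&\text{otherwise.}\end{cases}
\]
The relevant lags of $q^\Lambda$ are exactly $\Lambda$, each with oscillation $\delta$. Let $P_\Lambda$ be the law of $X_{1:n}$ under the stationary chain. Let $\zeta$ be the stationary probability that $X_j=*$ for all $j\in\Lambda$. By the chain rule and the convexity of the Kullback--Leibler divergence,
\[
KL(P_\Lambda\|Q^{\otimes n})\le n\zeta\,KL(Q'\|Q)\le n\zeta\chi^2,\qquad\text{where }\chi^2=\sum_a\frac{(Q'(a)-Q(a))^2}{Q(a)}.
\]
Fano's inequality \citep{CT06} then gives
\[
R_n\ge1-\frac{\max_\Lambda n\zeta\chi^2+\log2}{\log\binom ds}.
\]

\paragraph{Item 1.} Let $Q$ give mass $p$ to every symbol except one symbol $a_0\ne*$. Obtain $Q'$ by moving mass $\delta$ from $a_0$ to $*$. This is allowed because $\delta\le1-|A|p$, and it gives $\chi^2\le2\delta^2/p$.

Write $\Lambda=\{j_1<\dots<j_s\}$, and let $\zeta_i=\bP(X_{j_1}=\dots=X_{j_i}=*)$, with $\zeta_0=1$. The conditional probability of $*$ is $p$, plus $\delta$ on an event of probability $\zeta$. Hence $\zeta_i\le p\zeta_{i-1}+\delta\zeta$. Iterating, we get $\zeta=\zeta_s\le p^s+2\delta\zeta$. Thus $\zeta\le2p^s$ and $\zeta\chi^2\le4p^{s-1}\delta^2$.

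\paragraph{Item 2.} Choose two symbols $0,1\ne*$. Let $Q$ give mass $p$ to all the other symbols, and mass $(1-(|A|-2)p)/2\ge1/4+p$ to each of $0$ and $1$. Obtain $Q'$ by moving mass $\delta$ from $0$ to $1$. Then $\chi^2\le8\delta^2$. The indicators $\one\{X_t=*\}$ are now i.i.d., so $\zeta=p^s$. This proves the first bound.

Suppose that $n\le d-s$. Compare $\Lambda=\llb-d,-d+s-1\rrb$ with its translate $1+\Lambda$. In both models, $X_1,\dots,X_n$ are independent given $\cF_0$. Their conditional laws are determined by the positions of the stars up to time $0$, in the same way except for a shift. The law of these positions is shift invariant. Hence $P_\Lambda=P_{1+\Lambda}$ and $R_n\ge1/2$. \qed

\subsection{Proofs of Corollaries \ref{cor:threshold} and \ref{cor:rate}}\label{app:cor}

Take $\alpha=1/n$. Then $N\asymp n$. For $k\asymp\log n$, we also have $L_k\asymp\log^2n$ and $\log\binom dk\asymp\log^2n$.

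\begin{proof}[Proof of Corollary \ref{cor:threshold}]
If $c<1$, then $Np^s\gtrsim n^{1-c}$, so \eqref{eq:sample} holds for large $n$. If $c\ge1$, then $np^{s-1}\le p^{-2}$, and Item 1 of Theorem \ref{thm:lower} gives $R_n\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Let $k=\lfloor\gamma^{-1}\log(1/v_n)\rfloor$. Then $e^{-\gamma k}\asymp v_n$ and $np^k\asymp v_n^{-2}\log^2n$. Hence $\varepsilon_k\asymp v_n$, and $k$ is admissible for large $n$. The upper bound follows from Theorem \ref{thm:oracle}, with $K$ the largest admissible size.

For the lower bound, use the kernels of Item 1 in Appendix \ref{app:lower}, with $s=k$ and $\delta=2cv_n$. For $c\le1/2$ they belong to the class, since $b(\emptyset)=\delta\le e^{-\gamma k}$ and $b(\Lambda)=0$. Any two of them are at distance $\delta$. An estimate with error less than $cv_n$ therefore identifies $\Lambda$. Since $np^{k-1}\delta^2\lesssim c^2\log^2n$, Fano's inequality gives the claim for small $c$.
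\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}\label{app:hard}

We use the examples to simulate a stationary trajectory. To handle overlapping windows, we place the candidate lags so that two windows share at most one site, in the spirit of the designs of \citet{NW94}.

\paragraph{The chain.} Let $A=\{*,0,1\}$ and $\ell=\lceil2\log_2M\rceil$. For $1\le i\le M$, let
\[
\sigma_i=\ell+i+2Mi^2\le4M^3.
\]
The nonzero differences $\sigma_i-\sigma_j$ are distinct. Indeed, reduction modulo $2M$ determines $i-j$, and the quotient then determines $i+j$.

Set $q(*|x)=1/4$ for every past. Suppose that $x_{-1}=\dots=x_{-\ell}=*$ and that $x_{-\sigma_i}\ne*$ for all $i\in T$. Then $q$ gives mass $1/2$ to the bit $\bigoplus_{i\in T}x_{-\sigma_i}$ and mass $1/4$ to the other bit. For all other pasts, each bit has mass $3/8$. This kernel satisfies Assumption \ref{ass} with $p=1/4$, and
\[
\Lambda=\llb-\ell,-1\rrb\cup\{-\sigma_i:i\in T\},\qquad\delta_{min}=1/8.
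\]

In the stationary chain, the indicators of the stars are i.i.d. Call $t\in\llb1,n\rrb$ \emph{active} if $X_t\ne*$ and $X_{t-\ell}=\dots=X_{t-1}=*$. Given the positions of the stars, the non-active unstarred sites of $\llb1,n\rrb$ carry independent fair bits. An active site $t$ carries the parity of the sites $t-\sigma_i$, $i\in T$, flipped with probability $1/3$. If one of those sites is starred, it carries a fair bit instead.

Two active times are more than $\ell$ apart, so their blocks of stars are disjoint. Consequently,
\begin{equation}\label{eq:active}
\bP(t_1,\dots,t_j\text{ are all active})\le4^{-\ell j}\le M^{-4j}\qquad\text{for distinct }t_1,\dots,t_j.
\end{equation}

\paragraph{The simulation.} Draw the positions of the stars in $\llb1-\ell,n\rrb$. If some time $t\le4M^3$ is active, stop and output an arbitrary string. By \eqref{eq:active}, this has probability at most $4/M$. Otherwise, visit the active times $t$ in increasing order and do the following.
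\begin{enumerate}
\item Let $O_t$ be the set of indices $i$ such that the site $t-\sigma_i$ already carries a bit.
\item Draw examples $(u,y)$ until $u_i=X_{t-\sigma_i}$ for all $i\in O_t$.
\item Set $X_{t-\sigma_i}=u_i$ for each $i\notin O_t$ such that $t-\sigma_i$ is unstarred, and set $X_t=y$.
\end{enumerate}
At the end, fill the remaining unstarred sites with independent fair bits.

When $t$ is visited, every earlier active site is filled, and $t$ is not. The sites $t-\sigma_i$ filled in step 3 are therefore non-active. In the accepted example, the coordinates outside $O_t$ are fair bits, and these bits and the noise are independent of each other and of everything drawn before. So $y$ is the required noisy parity. If $t-\sigma_i$ is starred for some $i\in T$, then $u_i$ is discarded, and $y$ is a fair bit independent of the retained coordinates. Thus, unless it stops early, the simulation has exactly the conditional law described above. Its output is within total variation distance $4/M$ of a stationary sample.

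\paragraph{The cost.} An earlier active time $t'$ fills at most two of the sites $t-\sigma_i$. One is $t'$ itself, and the other is a site $t'-\sigma_j$, which is unique because the differences are distinct. If $t'$ fills any of them, it belongs to the set
\[
\{t-\sigma_i:1\le i\le M\}\cup\{t-\sigma_i+\sigma_j:i\ne j\},
\]
which has at most $M^2$ elements. Let $Z_t$ be the number of active times in this set. Given the stars, step 2 uses $2^{|O_t|}\le4^{Z_t}$ examples on average. Write $4^{Z_t}$ as a product of factors $1+3\cdot\one\{t'\text{ active}\}$ and expand. By \eqref{eq:active},
\[
\bE\,4^{Z_t}\le(1+3M^{-4})^{M^2}\le3.
\]
The simulation therefore uses at most $3n$ examples on average.

\paragraph{Conclusion.} Choose an integer $C\ge4$ with $cC\ge5$, and let $n=M^C$. For large $M$, the chain has order at most $4M^3\le\lfloor n/4\rfloor$, and $|\Lambda|\le3\log_2M+1\le c\log n$. Run the assumed algorithm on the simulated string. It returns $\Lambda$, and hence $T$, with probability at least $3/4-4/M\ge2/3$. \qed

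\section{Martingale concentration inequalities}\label{app:mart}

The first inequality replaces the concentration bounds that would require mixing. It gives only a lower bound on counts, which is all we need. The exponent $1/u$ in its proof is the device behind the generalized H\"older inequality of \citet{F92}, applied here one time step at a time.

\begin{lemma}\label{lem:count}
Suppose that Assumption \ref{ass} holds. Let $U\subseteq\llb-d,-1\rrb$ satisfy $1\le|U|\le u$, where $u$ is an integer. Let $t_0\ge0$ and $I=\llb t_0+d+1,t_0+d+N\rrb$. Let $E\subseteq A^U$ be an $\cF_{t_0}$-measurable set such that $\mu(E)\ge\theta$ for all $\mu\in\cM_p(U)$. Then $W=\sum_{t\in I}\one\{X_{t+U}\in E\}$ satisfies
\[
\bP\big(W\le N\theta/2-uL\mid\cF_{t_0}\big)\le e^{-L}\qquad\text{for all }L>0.
\]
\end{lemma}

\begin{proof}
Condition on $\cF_{t_0}$ and write $U=\{j_1<\dots<j_{|U|}\}$. Define positive functions $g_i$ on $A^i$ by backward induction:
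\[
g_{|U|}=e^{-\one_E},\qquad g_{i-1}(x)=\max_\lambda\sum_{a\in A}\lambda(a)g_i(x,a).
\]
The maximum is over the laws $\lambda$ on $A$ with all masses at least $p$. The maximizers are the conditional laws of some $\mu\in\cM_p(U)$. Hence
\[
g_0=1-(1-e^{-1})\mu(E)\le e^{-\theta/2}.
\]
For $t\in I$ and $r\ge t_0$, let $V_{t,r}=g_i(X_{t+j_1},\dots,X_{t+j_i})$, where $i$ is the number of sites of $t+U$ that are at most $r$. Put
\[
Z_r=\prod_{t\in I}V_{t,r}^{1/u}.
\]
Between times $r-1$ and $r$, only the factors with $r\in t+U$ change, and there are at most $u$ of them. By Assumption \ref{ass} and the definition of $g_i$, each ratio $V_{t,r}/V_{t,r-1}$ has conditional mean at most $1$ given $\cF_{r-1}$. After padding with ones, $Z_r/Z_{r-1}$ is the geometric mean of $u$ such ratios. It is at most their arithmetic mean, so $(Z_r)$ is a supermartingale.

This supermartingale starts at $g_0^{N/u}$ and ends at $e^{-W/u}$. Therefore
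\[
\bE\big[e^{-W/u}\mid\cF_{t_0}\big]\le e^{-N\theta/(2u)},
\]
and Markov's inequality gives the result.
\end{proof}

The second inequality is a standard self-normalized bound. A Bernstein-type version is proved in \citet[Appendix B]{OT23}.

\begin{lemma}\label{lem:selfnorm}
Let $n\ge2$, $I\subseteq\llb1,n\rrb$ and $L\ge1$. For $t\in I$, let $Y_t\in\{0,1\}$ be $\cF_t$-measurable, and let $w_t\in\{-1,0,1\}$ be $\cF_{t-1}$-measurable. Put $\xi_t=Y_t-\bE[Y_t|\cF_{t-1}]$ and $W=\sum_{t\in I}|w_t|$. Then
\[
\bP\Big(\Big|\sum_{t\in I}w_t\xi_t\Big|>\sqrt{LW}\Big)\le2Je^{-L}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{t\in I}w_t\xi_t$. Applying Hoeffding's lemma conditionally at each time gives $\bE\exp(\pm\lambda\Sigma-\lambda^2W/8)\le1$ for every $\lambda>0$. Outside an event of probability at most $2Je^{-L}$, we thus have
\[
|\Sigma|\le\frac{\lambda W}{8}+\frac L\lambda\qquad\text{for all }\lambda\in\{4\cdot2^{-i}:0\le i<J\}.
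\]
If $W\le L$, then $|\Sigma|\le W\le\sqrt{LW}$. Otherwise $\lambda_*=\sqrt{8L/W}$ lies in $[4/n,4]$, so the grid contains a point of $[\lambda_*,2\lambda_*]$. That point gives $|\Sigma|\le\frac52\sqrt{LW/8}\le\sqrt{LW}$.
\end{proof}

\end{document}
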